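\documentclass[reqno]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\J}{\mathbb{J}}
\newcommand{\SSS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\hX}{\widehat X}
\newcommand{\hY}{\widehat Y}
\newcommand{\hT}{\widehat T}
\newcommand{\hV}{\widehat V}
\newcommand{\map}{\dashrightarrow}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\DeclareMathOperator{\Tan}{Tan}
\DeclareMathOperator{\Star}{Star}
\DeclareMathOperator{\II}{II}

\begin{document}
\title{On tame OADP varieties}
\author{Claude}
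\date{Autonomous unpublished manuscript}

\begin{abstract}
We call a variety $X\subset\PP^{2n+1}$ of dimension $n$ tame if the tangent stars at its singular points do not sweep out a hypersurface. Every smooth variety is tame. We prove that:
(a) a Bronowski variety is tame if and only if it has a fundamental hypersurface, of degree $\delta$ say, and the inverse of its general tangential projection has degree $2\delta+1$;
(b) a tame OADP variety has degree at most $2^n+1$, and this bound, predicted by Ciliberto and Russo for normal varieties, is attained for every $n$;
(c) the tame Bronowski varieties with $\delta=1$ are exactly the smooth rational normal scrolls and the twisted cubics over cubic Jordan algebras.
Examples show that tameness cannot be replaced by normality. In particular, (c) corrects the classification theorem of Ciliberto and Russo, and (a) extends it to every $\delta$.
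\end{abstract}

\maketitle

\section*{Introduction}

Let $X\subset\PP^{2n+1}$ be an irreducible complex variety of dimension $n$. One says that $X$ has \emph{one apparent double point}, or is \emph{OADP}, when a general point of $\PP^{2n+1}$ lies on exactly one of its secant lines. The study of OADP surfaces goes back to Severi \cite{Se} and was completed in \cite{Ru} and \cite{CR}. The smooth OADP threefolds were determined in \cite{CMR}.

The basic tool in this subject is the projection $\tau:X\map\PP^n$ from the tangent space at a general point $x$. If $\tau$ is birational, $X$ is called a \emph{Bronowski variety}. All OADP varieties have this property \cite{CMR,CR}, and Bronowski \cite{Br} asserted the converse. Massarenti and Mella \cite{MM} disproved the converse with varieties whose Gauss map is degenerate, and conjectured that it holds when the Gauss map is non--degenerate.

Ciliberto and Russo \cite{CR} proposed to organize the classification by two integers. One is the degree $d$ of the hypersurfaces defining $\tau^{-1}$. The other is the degree $\delta$ of the \emph{fundamental hypersurface}, which $\tau^{-1}$ contracts to $x$. They observed that $d\ge2\delta+1$ and $\delta\le2^{n-1}$, and were led to expect the bound $\deg(X)\le2^n+1$ for normal OADP varieties. Their main result in arbitrary dimension, \cite[Theorem 5.7]{CR}, concerns the \emph{hyperplane case} $\delta=1$. It states that if $X$ is normal and geometrically linearly normal, then $d=3$, so that $X$ is one of the varieties classified by Pirio and Russo \cite{PR,PR2} by means of Jordan algebras. Later Cesca Filho \cite{Ce} studied normal threefolds with $\delta\ge2$ under the working hypothesis $d=2\delta+1$. He checked this hypothesis for smooth OADP threefolds, and found singular examples of degree $9$.

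Here we determine exactly when $d=2\delta+1$, for all $n$ and $\delta$ and without any normality assumption. Say that $X$ is \emph{tame} if the limits of secant lines whose two ends tend to the same singular point do not sweep out a hypersurface. Smooth varieties are tame, and so are local complete intersections with rational singularities (see \S\ref{ssec:tame}). Our main result, Theorem \ref{thm:main}, says that \emph{a Bronowski variety is tame if and only if it has a fundamental hypersurface and $d=2\delta+1$; in this case it is OADP and its tangent variety has degree $4\delta$}.

Two consequences follow. In \S\ref{sec:degree} we prove that \emph{every tame, in particular every smooth, OADP variety has degree at most $2^n+1$}. We characterize equality and show that it occurs in every dimension. In \S\ref{sec:hyper} we prove that the tame Bronowski varieties in the hyperplane case are precisely the smooth rational normal scrolls and the twisted cubics $X_\J$ over cubic Jordan algebras.

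Normality turns out to be neither sufficient nor necessary for these conclusions (see \S\ref{ssec:examples}). For every $n\ge3$ there are projectively normal OADP varieties of arbitrarily large degree in the hyperplane case. Thus \cite[Theorem 5.7]{CR} is not correct as stated, and the expected bound fails for normal varieties. For $n\ge13$ there are even projectively normal Bronowski varieties in the hyperplane case which are not OADP; they also disprove the conjecture of Massarenti and Mella. On the other hand, $X_\J$ need not be normal, contrary to a conjecture in \cite[\S 5.4.3]{CR}.

Our proof studies the function $K(x,y)$ obtained by evaluating at $y$ the equation of the fundamental hypersurface at $x$. The main point is that, for tame $X$, it can be normalized to be skew--symmetric. Its square is then the equation of the tangent variety, evaluated at $x+y$. For smooth Legendrian varieties, Ye \cite{Ye} used the square of the symplectic form in the same way, to bound the degree of the tangent variety and to classify those which are OADP. Lower bounds for that degree are proved in \cite{HR}.

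We do not classify the Bronowski varieties which are not tame, and we do not know whether one of them can have only finitely many singular points.

\section{Preliminaries}

\subsection{The secant variety and the sum map}
Let $U=\C^{2n+2}$ and $\PP=\PP(U)$. Throughout, $X\subset\PP$ is an irreducible variety of dimension $n\ge1$ whose secant lines fill $\PP$, and $X^0$ is its smooth locus. We denote by $\hX\subset U$ the affine cone over $X$, and by $\hX'$ the normalization of $\hX$. We use the same letter for a non--zero vector and for the point it defines. For $x\in X^0$, let $T_x=\PP(\hT_x)$ be the embedded tangent space. The \emph{tangent variety} $\Tan(X)$ is the closure of the union of these spaces.

Let $\SSS$ be the variety of pairs $(\xi,p)$, where $\xi\subset X^0$ is a subscheme of length $2$ and $p\in\langle\xi\rangle$. It is smooth and irreducible of dimension $2n+1$. The degree $\nu(X)$ of the projection $p_X:\SSS\to\PP$ is the number of apparent double points of $X$. The \emph{sum map}
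\[
\Sigma:\hX'\times\hX'\to U,\qquad (x,y)\mapsto x+y,
\]
has degree $2\nu(X)$. We denote by $\iota$ the involution exchanging $x$ and $y$.

\subsection{Tame varieties}\label{ssec:tame}
Let $\Gamma\subset X\times X\times\mathbb G(1,\PP)$ be the closure of the set of triples $(a,b,\langle a,b\rangle)$ with $a\ne b$. The \emph{tangent star} of $X$ at $a$ is the union of the lines $\ell$ such that $(a,a,\ell)\in\Gamma$ (see \cite{Jo}). It is contained in the embedded Zariski tangent space at $a$. Let $\Star(X)$ be the union of the tangent stars at the \emph{singular} points of $X$. It is closed, of dimension at most $2n$. We say that $X$ is \emph{tame} if
\[
\dim(\Star(X))\le 2n-1 .
\]

\begin{proposition}
The variety $X$ is tame in each of the following cases:
\begin{itemize}
\item[(i)] $X$ is smooth, or has finitely many singular points, all of embedding dimension at most $2n-1$;
\item[(ii)] $X$ is normal, with hypersurface singularities;
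\item[(iii)] $X$ is a local complete intersection with rational singularities.
\end{itemize}
\end{proposition}

\begin{proof}
It suffices to see that the Zariski tangent vectors at singular points form a family of dimension at most $2n-1$. This is clear in case (i). In case (ii) the dimension is at most $(n-2)+(n+1)$. In case (iii) all jet schemes of $X$ are irreducible by \cite[Theorem 0.1]{Mu}. The first of them is the scheme of all tangent vectors, which therefore has dimension $2n$, and our family is a proper closed subset of it.
\end{proof}

\subsection{Finite and polar divisors}
Let $\cU\to U$ be the normalization of $U$ in the function field of $\hX\times\hX$, the extension being given by $\Sigma$. We regard $x$ and $y$ as rational maps $\cU\map U$. A prime divisor of $\cU$ is called \emph{finite} if $x$, or equivalently $y$, is regular at its general point. Otherwise it is called \emph{polar}.

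Let $\cL\subset\Gamma\times U$ be the tautological vector bundle of rank $2$. It is proper over $U$ and birational to $\cU$. So the prime divisors of $\cU$ correspond to those prime divisors of the normalization of $\cL$ whose image in $U$ is a hypersurface.

Over $X^0\times X^0$, the variety $\Gamma$ is the blow--up of the diagonal. Let $\Delta\subset\cL$ be the inverse image of its exceptional divisor. To describe $\Delta$, let $\varphi$ be a local parametrization of $X^0$ by vectors in an affine hyperplane of $U$. Write the parameters of two nearby points as $a=w+sv$ and $b=w-sv$, with $w\in\C^n$ and $v=(1,v_2,\dots,v_n)$. The vectors $\varphi(a)+\varphi(b)$ and $(\varphi(a)-\varphi(b))/s$ form a frame of $\cL$. In the resulting coordinates $(w,v,s,\alpha,\beta)$ on $\cL$ we have
\begin{equation}\label{eq:delta}
x=\Big(\alpha+\frac\beta s\Big)\varphi(a),\qquad
y=\Big(\alpha-\frac\beta s\Big)\varphi(b),\qquad \Delta=\{s=0\},
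\end{equation}
and $\iota$ changes the sign of $s$ and fixes the other coordinates.

\begin{lemma}\label{lem:divisors}
\begin{itemize}
\item[(i)] The finite divisors are the prime divisors of $\hX'\times\hX'$ which are not contracted by $\Sigma$.
\item[(ii)] $\Delta$ is a divisor of $\cU$ if and only if $\Tan(X)$ is a hypersurface.
\item[(iii)] $X$ is tame if and only if there is no polar divisor different from $\Delta$.
\end{itemize}
\end{lemma}

\begin{proof}
The valuation of a finite divisor has a centre on the normal affine variety $\hX'\times\hX'$. This centre dominates a hypersurface of $U$, so it is a divisor, with the same local ring. The converse is clear, and (i) follows. Part (ii) holds because $\Delta$ dominates the cone over $\Tan(X)$.

The maps $x,y$ are regular on the part of $\cL$ which does not lie over the diagonal of $X\times X$. If they were regular along a divisor of $\cU$ lying over the diagonal, they would be proportional on it. Its image in $U$ would then lie in $\hX$, which has codimension $n+1\ge2$. So the polar divisors are exactly the divisors of $\cU$ lying over the diagonal. Over the diagonal of $X^0$ the only candidate is $\Delta$. Over the singular points of the diagonal lies a proper closed subset of $\cL$, whose image is the cone over $\Star(X)$. This gives (iii).
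\end{proof}

\section{Bronowski varieties}

\subsection{Definitions and basic properties}
For $x\in X^0$ put $N_x=U/\hT_x$, and let $\hat\tau_x:\hX\to N_x$ be the projection. It induces the tangential projection $\tau_x:X\map\PP(N_x)$. In this section $X$ is a Bronowski variety, so $\hat\tau_x$ is birational for general $x$. Its inverse $\hat\sigma_x:N_x\map U$ is homogeneous of degree $1$. We denote by $d$ the degree of the linear system without fixed part which defines $\sigma_x=\tau_x^{-1}$. Functions on $N_x$ will also be regarded as functions on $U$.

The map $\Phi(x,y)=(x,\hat\tau_x(y))$ is birational from $\hX'\times\hX'$ to the total space of the bundle with fibres $N_x$. We shall use repeatedly that a birational morphism of smooth varieties is a local isomorphism at the general point of any divisor which it does not contract.

\begin{lemma}\label{lem:etale}
Let $D$ be a finite divisor. Then $\Sigma$ is \'etale at the general point of $D$. If $D$ dominates the first factor, $\Phi$ is a local isomorphism there.
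\end{lemma}

\begin{proof}
After applying $\iota$ if necessary, $D$ dominates the first factor. Let $(x,y)\in D$ be general. It is a smooth point of $D$ and of $\hX'\times\hX'$. If $u$ is a tangent vector to $\hX'$ at $y$, let $\bar u$ be its image in $U$. Then
\[
\ker d\Sigma=\{(-\bar u,u):\bar u\in\hT_x\},\qquad
\ker d\Phi=\{(0,u):\bar u\in\hT_x\}.
\]
We must show that these spaces vanish. Since $\Sigma$ does not contract $D$, no non--zero vector of $\ker d\Sigma$ is tangent to $D$. Hence $\ker d\Sigma$ has dimension at most $1$.

Suppose it is spanned by $(-\bar u,u)\ne0$. Then $\Phi$ contracts $D$, so $(0,u)$ is tangent to $D$. The vector $(\bar u,0)$ is tangent to $D$ as well. This is obvious if $D$ has the form $\hX'\times D'$. Otherwise $D$ dominates the second factor, and the same argument applies to $\Phi\circ\iota$. So $(-\bar u,u)$ is tangent to $D$, a contradiction.
\end{proof}

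\subsection{The fundamental hypersurface}
Near a general point $x$ we can parametrize $X$ by
\begin{equation}\label{eq:graph}
\varphi(t)=(1,t,f(t)),\qquad t\in\C^n,\qquad f=f_2+f_3+\cdots,
\end{equation}
where $f_j:\C^n\to N_x=\C^{n+1}$ is homogeneous of degree $j$. Let $\tilde X$ be the blow--up of $X$ at $x$, with exceptional divisor $E$. The components of $f_2$ span the \emph{second fundamental form} $\II_x$, a linear system of quadrics on $E$. In the coordinates $t=sv$, with $v_1=1$, the map $\tilde\tau_x:\tilde X\map\PP(N_x)$ induced by $\tau_x$ is
\begin{equation}\label{eq:tau}
\tilde\tau_x(v,s)=[f_2(v)+sf_3(v)+\cdots].
\end{equation}

Let $V_x$ be the closure of $\tilde\tau_x(E)$, and let $\hV_x\subset N_x$ be its cone. If $V_x$ is a hypersurface, we say that $X$ \emph{has a fundamental hypersurface}. We then denote by $\delta$ its degree and by $k_x$ a reduced equation for it. In this case $\tilde\tau_x$ is a local isomorphism at the general point of $E$, and $E\map V_x$ is birational. So $\delta\le2^{n-1}$, with equality if $\II_x$ has no base points.

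The differential at $(0,u)$ of the map $(t,u)\mapsto(t+u,f(t)+df_t(u))$ has rank $n+\operatorname{rk}(df_2(u))$. Therefore \emph{$X$ has a fundamental hypersurface if and only if $\Tan(X)$ is a hypersurface} (see \cite[(5.7)]{GH}). This is not automatic: it fails for the secant variety of the rational normal curve in $\PP^7$, which is a Bronowski threefold by \cite{MM}.

The next lemma is a more precise form of \cite[Lemma 2.8]{CR}.

\begin{lemma}\label{lem:fund}
Assume that $X$ has a fundamental hypersurface, and let $x$ be general. Then:
\begin{itemize}
\item[(i)] the restriction of $k_x$ to $X$ has multiplicity exactly $2\delta+1$ at $x$;
\item[(ii)] if $g$ is a homogeneous rational function of degree $m$ on $\hX$, regular and of multiplicity $j$ at $x$, then $g\circ\hat\sigma_x$ has order $j-2m$ along $\hV_x$; in particular $\hat\sigma_x$ has a double pole along $\hV_x$;
\item[(iii)] $d\ge2\delta+1$, with equality if and only if $\hat\sigma_x$ is regular off $\hV_x$; in this case $\hat\tau_x:\hX\setminus\{k_x=0\}\to N_x\setminus\hV_x$ is an isomorphism.
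\end{itemize}
\end{lemma}

\begin{proof}
For $v$ general, $r\ne0$ and $s$ small, the map $(r,v,s)\mapsto r(f_2(v)+sf_3(v)+\cdots)$ gives local coordinates on $N_x$. In these coordinates $\hV_x=\{s=0\}$ and $\hat\sigma_x=rs^{-2}\varphi(sv)$. This proves (ii), and (i) is the case $g=k_x$.

Let $h$ be the least common denominator of the components of $\hat\sigma_x$. Since $\hat\tau_x\circ\hat\sigma_x$ is the identity, a common factor of the components of $h\hat\sigma_x$ divides $h$, hence is constant. So $d=\deg(h)+1$, and $k_x^2$ is the exact power of $k_x$ dividing $h$. If $h=k_x^2$, then $\hat\tau_x$ and $\hat\sigma_x$ are mutually inverse morphisms between the two open sets in (iii).
\end{proof}

\subsection{Secant lines through points close to $X$}
Let $\tilde\PP$ be the blow--up of $\PP$ along $X$. Its fibre over $x\in X^0$ is $\PP(N_x)$. A point $e\in\tilde X$ lying over $X^0$ determines, together with $x$, a scheme $\xi_e$ of length $2$.

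\begin{lemma}\label{lem:local}
Assume that $X$ has a fundamental hypersurface, and let $x$ be general.
\begin{itemize}
\item[(i)] Let $e$ be a general point of $E$, or a point of $X^0\setminus T_x$ at which $\tau_x$ is a local isomorphism. Then the map $\SSS\map\tilde\PP$ induced by $p_X$ is a local isomorphism at $(\xi_e,x)$, and sends this point to $\tilde\tau_x(e)\in\PP(N_x)$.
\item[(ii)] The map $\cU/\iota\to U$ is unramified along the image of $\Delta$.
\end{itemize}
\end{lemma}

\begin{proof}
Write the points of $\PP$ near $x$ as $p=(1,t,f(t)+z)$, so that $X=\{z=0\}$.

If $e\notin E$, we use on $\SSS$ the coordinates $(a,b,\theta)$ given by $p=[\varphi(a)+\theta b]$, where $b$ runs in an affine chart of $X$ near $e$. Then $t=a+O(\theta)$ and $z=\theta(\hat\tau_{\varphi(a)}(b)+O(\theta))$, and the assertion follows.

If $e\in E$, we use the coordinates $(t,v,e_1,e_2)$, where $t$ is the coordinate of $p$ and
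\[
\xi=\{\varphi(t+sv): s^2-e_1s+e_2=0\}.
\]
The line $\langle\xi\rangle$ is parametrized by the remainder of $\varphi(t+sv)$ modulo $s^2-e_1s+e_2$, and $p$ is the value of this remainder at $s=0$. If $f_j(t;v)$ denotes the coefficient of $s^j$ in $f(t+sv)$, we get
\[
z=-e_2\big(f_2(t;v)+e_1f_3(t;v)+O(e_1^2)+O(e_2)\big).
\]
For $t=0$ and $e_2=0$, the vector in parentheses represents $\tilde\tau_x(v,e_1)$, see \eqref{eq:tau}. Since $\tilde\tau_x$ is a local isomorphism at $e$, (i) follows.

In particular $p_X$ is \'etale at the nearby points with $e_2\ne0$. These include points with $e_1^2=4e_2$, where $\xi$ is not reduced. The pairs with $\xi$ non--reduced form an irreducible divisor of $\SSS$, and the image of $\Delta$ in $\cU/\iota$ is the cone over it. This proves (ii).
\end{proof}

\section{Tame Bronowski varieties}

\begin{theorem}\label{thm:main}
Let $X\subset\PP^{2n+1}$ be a Bronowski variety. The following are equivalent:
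\begin{itemize}
\item[(i)] $X$ is tame;
\item[(ii)] $X$ has a fundamental hypersurface and $d=2\delta+1$.
\end{itemize}
If they hold, then $X$ is OADP, and $\Tan(X)$ is a hypersurface of degree $4\delta$ with multiplicity $2\delta$ at the general point of $X$.
\end{theorem}

Both implications use the following function. Suppose that $X$ has a fundamental hypersurface. Choose the equations $k_x$ so that $x\mapsto k_x$ is a rational map $\hX\map S^\delta U^*$, homogeneous of degree $\delta$, and put
\[
K(x,y)=k_x(y).
\]
It has two basic properties:
\begin{itemize}
\item[(K1)] $K$ has order $1$ along $\Delta$;
\item[(K2)] $K$ has order $0$ along each finite divisor which dominates the first factor.
\end{itemize}
Indeed, by \eqref{eq:delta} and Lemma \ref{lem:fund}(i), the order along $\Delta$ is $-2\delta+(2\delta+1)$. Along a divisor $D$ as in (K2), $K$ is regular. If it vanished there, then by Lemma \ref{lem:etale} the map $\Phi^{-1}$ would be regular at the general point of the divisor swept out by the $\hV_x$. This contradicts Lemma \ref{lem:fund}(ii).

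\begin{proof}[Proof of Theorem \ref{thm:main}]
Assume first that $X$ is tame.

\begin{claim}
$X$ is OADP and has a fundamental hypersurface.
\end{claim}

\begin{proof}[Proof of the Claim]
By Lemmas \ref{lem:divisors}, \ref{lem:etale} and \ref{lem:local}(ii), the finite morphism from the normal variety $\cU/\iota$ to $U$ is unramified in codimension one. By purity of the branch locus \cite{Za} it is \'etale. Since $U$ is simply connected, $\nu(X)=1$. For the same reason the double cover $\cU\to U$ must ramify along some divisor, and this can only be $\Delta$. So $\Tan(X)$ is a hypersurface.
\end{proof}

\begin{claim}\label{cl:skew}
The equations $k_x$ can be chosen so that $K(x,y)=-K(y,x)$.
\end{claim}

\begin{proof}[Proof of the Claim]
The quotient $\rho=K(x,y)/K(y,x)$ is a rational function on $X\times X$. Let $d_x,d_y$ be the exterior derivatives along the two factors, and consider the rational $2$--form
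\[
\Theta=d_xd_y\log\rho .
\]
The involution $\iota$ inverts $\rho$ and exchanges the anticommuting operators $d_x,d_y$. So $\Theta$ is $\iota$--invariant. We show that its pull--back to $\cU$ has no polar divisor.

Near the general point of a finite divisor, $K(x,y)$ is a unit times a function of $x$ alone. This is (K2) if the divisor dominates the first factor, and it is obvious otherwise. Likewise $K(y,x)$ is a unit times a function of $y$ alone. Functions of one variable do not contribute to $\Theta$, so $\Theta$ is regular there.

By tameness, the only other divisor is $\Delta$. By (K1), and since $\iota$ changes the sign of $s$ in \eqref{eq:delta}, we have $\rho=-1$ on $\Delta$. So $\psi=\log(-\rho)$ is holomorphic near a general point of $\Delta$ and divisible by $s$. In the coordinates $(w,v,s)$, each vector field $s\,\partial/\partial b_i$ is regular and tangent to $\{s=0\}$. Hence $\partial\psi/\partial b_i$ is holomorphic. So $d_y\psi$ is holomorphic, and so is $\Theta=d(d_y\psi)$.

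It follows that $\Theta$ descends to a regular $2$--form on $U=\cU/\iota$. This form has polynomial coefficients and is invariant under homotheties, so it is zero. Thus $d_y\log\rho$ does not depend on $x$, that is, $\rho=g(x)h(y)$ for rational functions $g,h$ on $X$. Restriction to $\Delta$ gives $gh=-1$. It remains to replace $k_x$ by $k_x/g(x)$.
\end{proof}

Every finite divisor dominates one of the two factors. So, with this choice, (K1) and (K2) show that the divisor of $K$ on $\cU$ is exactly $\Delta$. By \eqref{eq:delta}, the only pole of $x-y$ is a simple pole along $\Delta$. Hence $K^2$ and $K\cdot(x-y)$ are regular on $\cU$. As they are $\iota$--invariant, there are a polynomial $Q$ on $U$ and a polynomial map $G:U\to U$ such that
\begin{equation}\label{eq:QG}
Q(x+y)=K(x,y)^2,\qquad G(x+y)=K(x,y)\,(x-y).
\end{equation}
The form $Q$ has degree $4\delta$. Its divisor on $\cU$ is $2\Delta$, so it is a reduced equation of $\Tan(X)$.

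We now recover $\hat\sigma_x$ from \eqref{eq:QG}. Fix $x\in\hX$ and $p\in U$ general. Let $\chi$ be a holomorphic map from a neighbourhood of $0$ in $\hT_x$ to $\hX$, with $\chi(0)=x$ and $d\chi_0={\rm id}$. The map
\[
(u,y)\mapsto\frac{\chi(\epsilon u)-x}{\epsilon}+y
\]
is holomorphic in $\epsilon$. For $\epsilon=0$ it is the birational map $\hT_x\times\hX\to U$, $(u,y)\mapsto u+y$. By the implicit function theorem there are holomorphic arcs $a(\epsilon),b(\epsilon)$ in $\hX$ with
\[
x+\epsilon p=a(\epsilon)+\epsilon b(\epsilon),\qquad a(0)=x,\qquad b(0)=\hat\sigma_x(p).
\]
Write $K(a,\epsilon b)=\epsilon^\delta(k+\epsilon k'+\cdots)$, where $k=k_x(p)$. Then \eqref{eq:QG} gives
\begin{align*}
Q(x+\epsilon p)&=\epsilon^{2\delta}\big(k^2+2\epsilon kk'+\cdots\big),\\
G(x+\epsilon p)&=\epsilon^{\delta}\big(kx+\epsilon(k'x+kp-2k\hat\sigma_x(p))+\cdots\big).
\end{align*}
The first line shows that $\Tan(X)$ has multiplicity $2\delta$ at $x$. The coefficients $Q_1=2kk'$ and $G_1=k'x+kp-2k\hat\sigma_x(p)$ are polynomial in $p$, and
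\[
4k_x(p)^2\,\hat\sigma_x(p)=Q_1(p)\,x+2k_x(p)^2p-2k_x(p)\,G_1(p).
\]
So $\hat\sigma_x$ is regular off $\hV_x$, and $d=2\delta+1$ by Lemma \ref{lem:fund}(iii). This proves (ii) and the last sentence of the theorem.

\medskip
Assume now (ii), so that the isomorphism of Lemma \ref{lem:fund}(iii) is available.

\begin{claim}
$X$ is OADP.
\end{claim}

\begin{proof}[Proof of the Claim]
Take general $x,y\in\hX$ and $p,p'\in U$. The line $\ell=\langle x,y\rangle$ meets $X$ only at $x$ and $y$, since $\tau_x$ is injective off $\{k_x=0\}$. Let $\Lambda\subset\PP(N_x)$ be the line spanned by the classes of $y,p$, and let $\Lambda'\subset\PP(N_y)$ be spanned by those of $x,p'$. Let $C\subset\tilde\PP$ be the union of $\Lambda$, $\Lambda'$ and the strict transform of $\ell$.

The line $\Lambda$ is general, so it meets $V_x$ only at general points. By (ii), $\tilde\tau_x^{-1}$ is defined on all of $\Lambda$, and its values $e$ satisfy the hypothesis of Lemma \ref{lem:local}(i). The points $(\xi_e,x)$ form a lift of $\Lambda$ to $\SSS$. We lift $\Lambda'$ in the same way, and we lift $\ell$ to the curve of pairs $(\{x,y\},q)$ with $q\in\ell$. Since $T_x\cap T_y=\emptyset$, the map $p_X$ is \'etale at such a pair if $q\ne x,y$.

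We obtain a compact curve in $\SSS$ which maps bijectively onto $C$, and at every point of it $\SSS\map\tilde\PP$ is a local isomorphism. Hence this map has a holomorphic section on a neighbourhood of $C$.

Consider the lines $\ell_\epsilon=\langle x+\epsilon p,\,y+\epsilon p'\rangle$. For small $\epsilon,\theta$, the coordinate $z$ of the point $x+\epsilon p+\theta(y+\epsilon p')$, as in the proof of Lemma \ref{lem:local}, is the class of $\epsilon p+\theta y$ in $N_x$, up to $O((|\epsilon|+|\theta|)^2)$. The situation near $y$ is similar. Thus, for small $\epsilon\ne0$, the line $\ell_\epsilon$ misses $X$ and lies in the given neighbourhood of $C$.

The same holds for all lines close to $\ell_\epsilon$. So $p_X$ has a section over a general line $L\subset\PP$. By Bertini's theorem $p_X^{-1}(L)$ is irreducible (see \cite[Theorem 3.3.1]{La}). Hence $\nu(X)=1$.
\end{proof}

Let $D$ be a polar divisor, and let $F$ be the irreducible form defining its image in $U$. The divisors of the double cover $\cU$ over $\{F=0\}$ are $D$ and $\iota(D)$, and both are polar. Therefore $F(x+y)$ does not vanish at any point where $\Sigma$ is \'etale. For $x$ general, $\Sigma$ is \'etale at $(x,y)$ whenever $k_x(y)\ne0$. So $y\mapsto F(x+y)$ is a unit on $\hX\setminus\{k_x=0\}\cong N_x\setminus\hV_x$, and
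\[
F(x+y)=c(x)K(x,y)^j
\]
for some integer $j$. This function is homogeneous of degree $j\delta$ in $y$, and by symmetry also in $x$. So $\deg(F)=2j\delta$, whence $j>0$, and $c$ is a rational function on $X$. By (K1), $F$ vanishes on $\Delta$. Since $\iota(\Delta)=\Delta$, we get $D=\Delta$, and $X$ is tame by Lemma \ref{lem:divisors}(iii).
\end{proof}

Thus the working hypothesis $d=2\delta+1$ of \cite{Ce} holds for smooth Bronowski varieties of every dimension, and it always implies the OADP property.

\section{The degree of tame OADP varieties}\label{sec:degree}

Recall that $X$ is \emph{geometrically linearly normal} if its hyperplane sections pull back to a complete linear system on a desingularization.

\begin{theorem}\label{thm:degree}
Let $X\subset\PP^{2n+1}$ be a tame Bronowski variety, for instance a smooth OADP variety. Then $X$ is geometrically linearly normal, and
\[
2\delta+1\le\deg(X)\le2^n+1 .
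\]
One has $\deg(X)=2^n+1$ if and only if $\II_x$ has no base points for general $x$. This occurs for some tame OADP variety in every dimension $n\ge1$.
\end{theorem}

\begin{proof}
The image under $\sigma_x$ of a general line is a curve of degree $d=2\delta+1$. It is a component of a linear section of $X$, so $2\delta+1\le\deg(X)$.

Let $R_m$ be the space of sections of the pull--back of $\cO_X(m)$ to a desingularization. Its elements are homogeneous functions of degree $m$, regular on the cone over $X^0$. By Theorem \ref{thm:main} and Lemma \ref{lem:fund}(iii), $\hat\sigma_x$ maps $N_x\setminus\hV_x$ into this cone. Together with Lemma \ref{lem:fund}(ii), this gives:
\begin{itemize}
\item[$(*)$] if $g\in R_m$ has multiplicity at least $2m$ at $x$, then $g\circ\hat\sigma_x$ is a form of degree $m$ on $N_x$.
\end{itemize}
Filtering $R_m$ by the multiplicity at $x$, we obtain
\begin{equation}\label{eq:count}
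\dim(R_m)\le\sum_{j=0}^{2m-1}\binom{n-1+j}{n-1}+\binom{n+m}{n}
=\binom{n+2m-1}{n}+\binom{n+m}{n}.
\end{equation}
For $m=1$ this reads $\dim(R_1)\le2n+2$, so $X$ is geometrically linearly normal. For $m\to\infty$ it gives $\deg(X)\le2^n+1$.

If $\II_x$ has no base points, then $2\delta+1=2^n+1$ and equality holds. Suppose instead that $v\in E$ is a base point, so that $n\ge2$. Let $g\in R_m$ have multiplicity $j=2m-i$ at $x$, with $i>0$, and let $g_j$ be its initial form. Let $\kappa$ be the initial form of $k_x|_X$, which has degree $2\delta+1$. The product $gk_x^i$ has degree $l=m+\delta i$ and multiplicity $2l$ at $x$. By $(*)$ we have $g_j\kappa^i=P(f_2)$ for a form $P$ of degree $l$. Hence
\[
\operatorname{mult}_v(g_j)\ge l-(2\delta+1)i=m-(\delta+1)i .
\]
For $i\le m/(2\delta+2)$ this is at least $m/2$. So each of the corresponding summands in \eqref{eq:count} can be lowered by $cm^{n-1}$, with $c>0$ independent of $m$. It follows that $\deg(X)<2^n+1$.

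The last assertion is given by the twisted cubic for $n=1$, and by the next example for $n\ge2$.
\end{proof}

\begin{example}
Let $n\ge2$, and let $X$ be the closure of the image of the map $t\in\C^n\mapsto[1,t,q_0(t),\dots,q_n(t)]$, where
\[
q_0=t_1^3+t_n^2,\qquad q_1=t_1^2,\qquad q_2=t_1t_2,\qquad q_i=t_1t_i-t_{i-1}^2\quad(3\le i\le n).
\]
The span of these $2n+2$ polynomials is stable under translations, so we may take $t=0$ as the general point $x$. The quadrics $t_n^2,q_1,\dots,q_n$ span $\II_x$ and have no common zero on $E$.

The map $\hat\tau_x$ sends $r(1,t,q(t))$ to the vector $s$ with $s_i=rq_i(t)$. Put $\mu_i=t_i/t_1$. Then
\[
\mu_2=\frac{s_2}{s_1},\qquad \mu_i=\frac{s_i}{s_1}+\mu_{i-1}^2\quad(i\ge3),\qquad
t_1=\frac{s_0}{s_1}-\mu_n^2,\qquad r=\frac{s_1}{t_1^2}.
\]
So $X$ is a Bronowski variety, with $\delta=2^{n-1}$. For $i\ge2$ the denominator of $\mu_i$ is $s_1^{2^{i-2}}$. Hence $t_1=k/s_1^\delta$ for a form $k$ of degree $\delta$. The components of $\hat\sigma_x$ other than the $s_i$ are
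\[
r=\frac{s_1^{2\delta+1}}{k^2},\qquad rt_i=\frac{s_1^{\delta+1}\mu_i}{k}.
\]
Thus $k^2\hat\sigma_x$ is polynomial, and $d=2\delta+1$. By Theorem \ref{thm:main}, $X$ is tame and OADP. Its degree is $2^n+1$.
\end{example}

\section{The hyperplane case}\label{sec:hyper}

A Bronowski variety presents the \emph{hyperplane case} if $V_x$ is a hyperplane. As in \cite{CR}, we speak of case $(H2)$ if in addition $\II_x$ has no fixed component.

\subsection{The classification}
Let $\J$ be a complex unitary Jordan algebra of rank $3$ and dimension $n$, with adjoint $t\mapsto t^\sharp$ and norm $N$. The \emph{twisted cubic} $X_\J\subset\PP^{2n+1}$ is the closure of the image of $t\mapsto[1,t,t^\sharp,N(t)]$. We use the following theorem of Pirio and Russo \cite{PR2}: if $n\ge3$ and three general points of a non--degenerate $n$--fold $X\subset\PP^{2n+1}$ lie on a twisted cubic curve contained in $X$, then $X$ is a rational normal scroll or is projectively equivalent to some $X_\J$.

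\begin{theorem}\label{thm:hyper}
For a variety $X\subset\PP^{2n+1}$ of dimension $n$, the following are equivalent:
\begin{itemize}
\item[(i)] $X$ is a tame Bronowski variety presenting the hyperplane case;
\item[(ii)] $X$ is a smooth rational normal scroll, or is projectively equivalent to some $X_\J$.
\end{itemize}
\end{theorem}

\begin{proof}
Assume (i). If $n\le2$, Theorem \ref{thm:degree} gives $\deg(X)\le n+2$. A variety of minimal degree whose secant lines fill $\PP^{2n+1}$ is a smooth rational normal scroll.

Let $n\ge3$. By Theorem \ref{thm:main} we have $d=3$. For general $x,y,y'\in X$, the image under $\sigma_x$ of the line $\langle\tau_x(y),\tau_x(y')\rangle$ is a cubic curve through $x,y,y'$. It is smooth at $x$, its tangent line there lies in $T_x$, and it projects from $T_x$ onto a line. So it spans a $\PP^3$, and the theorem of Pirio and Russo gives (ii).

Conversely, a smooth rational normal scroll is tame and OADP (see \cite[Example 2.1]{CMR}). In suitable coordinates its second fundamental form is $t_1\langle t_1,\dots,t_n\rangle$, so $\delta=1$. For $X_\J$, the translations of $\J$ act by projective transformations, so we may take $x$ at $t=0$. Then $\II_x$ is given by the Cremona transformation $t\mapsto t^\sharp$, and $V_x$ is a hyperplane. The identities $(t^\sharp)^\sharp=N(t)t$ and $N(t^\sharp)=N(t)^2$ give
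\[
\hat\sigma_x(s,h)=\big(N(s)/h^2,\ s^\sharp/h,\ s,\ h\big).
\]
So $d=3$, and $X_\J$ is tame by Theorem \ref{thm:main}.
\end{proof}

In particular the list of smooth varieties in \cite[Corollary 5.11]{CR} is correct, and the linear normality assumed there is superfluous.

\subsection{Remarks and examples}\label{ssec:examples}
We now show that normality cannot take the place of tameness.

\subsubsection{Varieties fibred over a scroll}
Let $Y\subset\PP^{2r+1}$ be a smooth rational normal scroll of dimension $r\ge2$. Its cone $\hY$ is Cohen--Macaulay and smooth off the origin. Let $W$ be a vector space of dimension $2l$, and put $n=r+l$. Let $\hX\subset\hY\times W$ be an irreducible cone dominating $\hY$, whose general fibre $Z_y\subset W$ is irreducible of dimension $l$. Let $(y,z)\in\hX$ and $y'\in\hY$ be general. Then:
\begin{itemize}
\item[(F1)] $\nu(X)$ is the degree of the sum map $Z_y\times Z_{y'}\to W$;
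\item[(F2)] the general tangential projection of $X$ has the same degree as the sum map $T_zZ_y\times Z_{y'}\to W$;
\item[(F3)] $V_x$ is a hyperplane if the determinant of $T_zZ_y\oplus T_{z'}Z_{y'}\to W$ vanishes to order exactly $l$ as $(y',z')$ tends to $(y,z)$ along a general arc of $\hX$.
\end{itemize}
Properties (F1) and (F2) hold because $Y$ is OADP and Bronowski.

For (F3), take coordinates \eqref{eq:graph} adapted to the fibration. Thus $t=(t',t'')$ and $f=(f'(t'),f''(t',t''))$, where $f'$ describes $Y$. The tangent space to the fibre is the graph of $\partial f''/\partial t''$. So the condition says that $\det(\partial f_2''/\partial t'')\ne0$, and then $f_2$ has generic rank $n$. The $r+1$ components of $f_2'$ span $t_1\langle t_1,\dots,t_r\rangle$, so they are linearly dependent, and $V_x$ is a hyperplane. Note also that $\II_x$ has no fixed component unless $t_1$ divides $f_2''$.

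\subsubsection{Normal OADP varieties of unbounded degree}
The following varieties are instances of Verra's construction \cite[\S 3]{CR}. What matters here is that they are normal.

\begin{proposition}\label{prop:verra}
For all $n\ge3$ and $m\ge1$ there is a projectively normal OADP variety $X\subset\PP^{2n+1}$ of degree $(m+1)(n+1)$ presenting case $(H2)$.
\end{proposition}

\begin{proof}
Take $r=n-1$ and $W=\C^2$, with coordinates $u_0,u_1$. Let $F_0,F_1$ be general forms of degree $m$ on $\hY$, and put
\[
\hX=\{u_0F_1(y)=u_1F_0(y)\}\subset\hY\times W .
\]
This cone is Cohen--Macaulay, of dimension $n+1\ge4$ and degree $(m+1)(n+1)$. By Bertini's theorem its singular locus lies in $\{y=0\}\cup\{u_0=u_1=F_0=F_1=0\}$. These sets have dimensions $2$ and $n-2$. So $\hX$ is normal, and irreducible because it is connected.

The general fibre $Z_y$ is the line spanned by $(F_0(y),F_1(y))$. By (F1)--(F3), $X$ is OADP and presents the hyperplane case. The linear form $\partial f_2''/\partial t''$ is proportional to the differential of $F_1/F_0$. This function is not constant on the rulings of $Y$, so the form is not a multiple of $t_1$, and we are in case $(H2)$.
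\end{proof}

A projectively normal variety is geometrically linearly normal, and the image of $\PP^n$ under a system of cubics has degree at most $3^n$. So for large $m$ these varieties satisfy the hypotheses of \cite[Theorem 5.7]{CR} but not its conclusion.

\subsubsection{Normal Bronowski varieties which are not OADP}

\begin{proposition}\label{prop:two}
For every $n\ge13$ there is a projectively normal Bronowski variety $X\subset\PP^{2n+1}$ presenting case $(H2)$ and having two apparent double points.
\end{proposition}

\begin{proof}
Let $Z=\{(a^3,a^2b,ab^2,b^3)\}\subset\C^4$ be the cone over the twisted cubic, with coordinates $\zeta_0,\dots,\zeta_3$. Let $\cC$ be the variety of $2\times5$ matrices $u\otimes(c,\zeta)$, with $u\in\C^2$, $c\in\C$ and $\zeta\in Z$. It is a normal affine toric variety of dimension $4$ in $\C^{10}$, hence Cohen--Macaulay by \cite{Ho}.

Take $r=n-6$ and $l=6$. Let $W$ be the space of quadruples $S=(S_0,\dots,S_3)$ of symmetric $2\times2$ matrices. Fix invertible $2\times2$ matrices $B_0,\dots,B_3$ with ${}^tB_i=(-1)^iB_i$. Let $F$ be a general column of two linear forms on $\hY$, and let $\gamma_0,\dots,\gamma_3$ be general columns of two quadratic forms. Define $\hX$ as the scheme--theoretic inverse image of $\cC$ under
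\[
\Psi:\hY\times W\to\C^{10},\qquad
\Psi(y,S)=\big(F,\ B_0^{-1}(S_0F-\gamma_0),\ \dots,\ B_3^{-1}(S_3F-\gamma_3)\big).
\]
It is a cone, because $\cC$ is stable under rescaling the first column and the other four independently.

At a point $y\ne0$ the values of $F$ and of the $\gamma_i$ can be varied freely. By generic smoothness, $\Psi$ is therefore transversal on $\{y\ne0\}$ to every torus orbit in $\cC$. So this part of $\hX$ has dimension $n+1$ and is smooth in codimension one. The locus $\{y=0\}$ has dimension $12\le n-1$. Moreover, $\hX$ is cut out by $10$ equations in the Cohen--Macaulay variety $\hY\times W\times\cC$, which has dimension $n+11$. So $\hX$ is Cohen--Macaulay, hence normal and irreducible.

For $F=F(y)\ne0$ the fibre is
\[
Z_y=\{S:\ \text{for some }\zeta\in Z,\ \ S_iF-\gamma_i=\zeta_iB_iF\ \text{ for all } i\}.
\]
It is an affine bundle over $Z$, whose fibres are translates of the $4$--dimensional space $A_y=\{S:S_iF=0\text{ for all }i\}$. Put $F'=F(y')$ and $\beta_i={}^tF'B_iF$. The linear map $W\to\C^4$ with components ${}^tF'S_iF$ has kernel $A_y\oplus A_{y'}$. Up to additive constants, its components restrict to $\beta_i\zeta_i$ on $Z_y$, and to $(-1)^i\beta_i\zeta_i'$ on $Z_{y'}$.

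Let $\vartheta=\operatorname{diag}(1,-1,1,-1)$, which preserves $Z$. The maps in (F1) and (F2) have the same degrees as the maps
\[
Z\times Z\to\C^4\quad\text{and}\quad T_\zeta Z\times Z\to\C^4,\qquad (\eta,\zeta')\mapsto\eta+\vartheta(\zeta').
\]
These degrees are $2$ and $1$, since the twisted cubic is OADP and Bronowski. So $X$ is a Bronowski variety with $\nu(X)=2$.

Finally let $(y',z')$ tend to $(y,z)$. In each of the four summands of $W$, the lines given by $A_y$ and $A_{y'}$ come together to first order. This contributes $4$ to the order of the determinant in (F3). The remaining factor is
\[
\beta_0\beta_1\beta_2\beta_3\cdot\det\big(T_\zeta Z,\ T_{\vartheta(\zeta')}Z\big).
\]
Here $\beta_1,\beta_3$ vanish to first order and $\beta_0,\beta_2$ do not vanish. The last determinant does not vanish either, since $\zeta$ and $\vartheta(\zeta)$ give distinct points of the twisted cubic. The total order is $6$, so $X$ presents the hyperplane case. Since $Z_y$ is not linear, $f_2''(0,t'')\ne0$, and we are in case $(H2)$.
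\end{proof}

For these varieties $\Tan(X)$ has dimension $2n$, so the Gauss map is non--degenerate. They are therefore counterexamples to \cite[Conjecture 1.4]{MM} for $h=2$.

\subsubsection{A twisted cubic over a Jordan algebra which is not normal}
Consider the $6$--dimensional algebra of rank $3$
\[
\J=\C[\alpha,\beta,\gamma]/(\alpha\beta,\alpha\gamma,\beta\gamma,\gamma^2,\alpha^3,\beta^3).
\]
Write $t=\lambda+a+b$, with $\lambda\in\C$, $a\in\langle\alpha,\beta\rangle$ and $b\in\langle\alpha^2,\beta^2,\gamma\rangle$. Then $t^\sharp=\lambda^2-\lambda a+(a^2-\lambda b)$ and $N(t)=\lambda^3$. So the cone over $X_\J$ is birationally parametrized by
\[
r\,(1,\lambda,\lambda^2,\lambda^3;\ a,\ \lambda a;\ b,\ a^2-\lambda b).
\]
The substitution $r=\epsilon^2/c$, $a=(c/\epsilon)(\alpha+\mu\beta)$, $b=b'/r$ turns this into
\[
\Big(\frac{\epsilon^2}{c}(1,\lambda,\lambda^2,\lambda^3);\ \epsilon(\alpha+\mu\beta),\ \lambda\epsilon(\alpha+\mu\beta);\ b',\ c(\alpha^2+\mu^2\beta^2)-\lambda b'\Big).
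\]
On the open set where $c$ and the coefficient of $\gamma$ in $b'$ are non--zero, this is a birational morphism to the punctured cone. It has finite fibres, since its value determines $b',\lambda,c,\mu^2$ and $\epsilon$. It is not injective, since for $\epsilon=0$ it identifies $\mu$ and $-\mu$. By Zariski's Main Theorem, $X_\J$ is not normal, although it is tame by Theorem \ref{thm:hyper}.

\end{document}
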